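# Optimal energy switching gates from soliton collisions in multicomponent coherently coupled nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrable $m$-component coherently coupled nonlinear Schrödinger system supports coherently coupled solitons (CCSs) and incoherently coupled solitons (ICSs), and a CCS switches energy among its components when it meets an ICS. We determine which switching operations can be produced in this way, and at what cost. In a collision of any number of solitons, the polarization of a CCS is multiplied by a known scalar and by a complex orthogonal matrix, its gate. We show that arbitrary gates in $SO(m,\mathbb C)$ can be imposed simultaneously on any $M$ CCSs with distinct wave numbers. For a single CCS, and for $M$ co-moving CCSs, we obtain a rank formula for the least number of ICSs required. No collision uses fewer, and this number is attained for every choice of gates, either exactly or as a limit of collisions with convergent soliton parameters. For almost all gates it is attained exactly and equals $\lceil Mm/2\rceil$. The proof shows that orthogonality and reality constraints never raise the minimal degree of the underlying rational interpolation problem.

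## 1. Introduction

A collision of vector solitons can move energy from one component of the field to another. In nonlinear optics this allows light to be controlled by light in a homogeneous medium. The effect is best known in the Manakov system [1, 2], where it underlies proposals for collision based logic [3–5].

When four wave mixing is retained, the integrable model for $m\ge2$ fields in a Kerr medium is the coherently coupled nonlinear Schrödinger ($m$-CCNLS) system, also called the Kulish–Sklyanin model [6]:

$$
i q_z+q_{tt}+\gamma\,[\,2(q\cdot q^*)\,q-(q\cdot q)\,q^*\,]=0,\qquad q\in\mathbb C^m. \tag{1}
$$

Here $a\cdot a'=\sum_j a^{(j)}a'^{(j)}$ and $*$ denotes entrywise complex conjugation. We take $\gamma>0$ and scale it to $1$.

Kanna and Sakkaravarthi [7] constructed the one- and two-soliton solutions of (1) and divided the solitons into CCSs and ICSs. They found that a CCS undergoes energy switching when it meets an ICS, while the ICS keeps its shape, and they proposed the system for optical computing. For $m=3$ the effect corresponds to the spin switching of Ieda, Miyakawa and Wadati [8]. Tsuchida [9] later gave the general $N$-soliton solution in Pfaffian form, and Gerdjikov, Li, Matveev and Smirnov [10] computed position and phase shifts in $N$-soliton collisions. The factorization of collisions into Yang–Baxter maps is known for the vector and matrix equations [11–13].

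These works compute the outcome of a given collision or construct particular logic gates. A designer faces the converse problem: given the operations to be performed, find a collision that performs them with as few solitons as possible. To our knowledge this problem has not been solved for (1).

We have three aims. The first is to describe all transfer matrices of $N$-soliton collisions. This part adapts known dressing arguments [9–14]. The second, which is the main result, is to find the least number of ICSs for arbitrary prescribed gates (theorems 2 and 3). The third is to show that all gates can be implemented exactly, whatever the velocities of the CCSs (theorem 4).

The second aim leads to rational matrix interpolation. The minimal degree problem without constraints was solved by Antoulas, Ball, Kang and Willems [15], and rational matrices with symmetries are studied in [16, 17]. What we need in addition is that a *real orthogonal* interpolant of the unconstrained minimal degree exists for all data, however degenerate.

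Section 2 recalls the soliton solutions and their classification. Section 3 treats their collisions. Gates are constructed in section 4, and section 5 concludes. The interpolation results are proved in two appendices.

## 2. Dressing method and classification of solitons

### 2.1. Elementary factors

We use two spaces with a symmetric bilinear form and a conjugation. The first is $\mathbb C^m$, with $a\cdot a'$ and $\tilde a=a^*$. The second is $\mathbb C^{m+2}$, whose vectors we write as $w=(w_+,w_0,w_-)$ with $w_0\in\mathbb C^m$. There we put

$$
(w,w')=w_0\cdot w_0'+w_+w_-'+w_-w_+',\qquad \tilde w=(w_-^*,w_0^*,w_+^*).
$$

In either space a nonzero vector is *null* if its bilinear square vanishes. For a null vector $w$ and $\operatorname{Re}\kappa>0$, define the *elementary factor*

$$
g_{\kappa,w}(k)=I+(b_\kappa-1)P_w+(b_\kappa^{-1}-1)P_{\tilde w},\qquad b_\kappa(k)=\frac{k-\kappa}{k+\kappa^*}, \tag{2}
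$$

where $P_w$ is the Hermitian projector on $w$. This matrix preserves the bilinear form, and its inverse is $g_{\kappa,\tilde w}$. The conjugation interchanges its values at $k$ and $-k^*$.

Given distinct $k_1,\dots,k_N$ in the right half-plane and null vectors $w_1,\dots,w_N$, their *dressing product* is

$$
U=g_N\cdots g_1,\qquad g_l=g_{k_l,\,w_l'},\qquad w_l'=(g_{l-1}\cdots g_1)(k_l)\,w_l . \tag{3}
$$

It depends smoothly on the lines spanned by the $w_l$. We need the following known permutability property [9, 14].

**Lemma 1.** *The product (3) does not depend on the order of the pairs $(k_l,w_l)$.*

*Proof.* Let $A(k)$ be holomorphic near $\kappa$ and preserve the form, and put $w'=A(\kappa)w$. Consider $g_{\kappa,w'}Ag_{\kappa,w}^{-1}$. Decompose its domain into $w$, $\tilde w$ and their orthogonal complement, and its range likewise using $w'$.

Only three blocks can be singular at $\kappa$. Two carry the factor $b_\kappa^{-1}$, and their coefficients vanish at $\kappa$ because $A(\kappa)$ maps $w$ to $w'$ and preserves the form. The third is proportional to $b_\kappa^{-2}(w',A(k)w)$. Its coefficient has a double zero, since $(Aw,Aw)\equiv0$. Thus the matrix is holomorphic at $\kappa$, and it is invertible there because it preserves the form.

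It follows that, for any order, $Ug_{k_l,w_l}^{-1}$ is holomorphic and invertible at $k_l$, and by symmetry at $-k_l^*$. The quotient of the products for two orders therefore has no poles. It equals its value $I$ at infinity. ∎

### 2.2. Bright $(m,N)$ soliton solution

Equation (1) is the compatibility condition of

$$
\Psi_t=(-kJ+Q)\Psi,\qquad 
\Psi_z=\Big(-ik^2J+ikQ-i[J,Q_t]-\tfrac i2[Q,[J,Q]]\Big)\Psi,
$$

where

$$
J=\operatorname{diag}(1,0_m,-1),\qquad 
Q=\begin{pmatrix}0&q^\dagger&0\\-q&0&-q^*\\0&q^T&0\end{pmatrix}.
$$

In this notation the Darboux transformation of [9, section 3.1] reads as follows. If $w$ is a null solution at $k=\kappa$, then $\Psi\mapsto g_{\kappa,w}\Psi$ preserves the form of the linear system. It adds to $q$ the $(0,+)$ block of the coefficient of $1/k$ in $g_{\kappa,w}$.

Choose distinct wave numbers $k_l=k_{lR}+ik_{lI}$ with $k_{lR}>0$, and nonzero polarization vectors $\alpha_l\in\mathbb C^m$. For $q=0$, the vectors

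$$
w_l=\Big(1,\;-\frac{\alpha_le^{\eta_l}}{2k_{lR}},\;-\frac{(\alpha_l\cdot\alpha_l)e^{2\eta_l}}{8k_{lR}^2}\Big),\qquad \eta_l=k_l(t+ik_lz), \tag{4}
$$

are multiples of null solutions. With $U$ given by (3), the $(m,N)$ soliton solution is

$$
q=\lim_{k\to\infty}k\,U(k)_{0+}. \tag{5}
$$

For $N=1$ this is the solution of [7]:

$$
q=\frac{\alpha e^{\eta}+\alpha^*(\alpha\cdot\alpha)e^{2\eta+\eta^*}/(8k_R^2)}
{1+|\alpha|^2e^{\eta+\eta^*}/(4k_R^2)+|\alpha\cdot\alpha|^2e^{2\eta+2\eta^*}/(64k_R^4)} .
$$

Soliton $l$ is an **ICS** if $\alpha_l\cdot\alpha_l=0$ and a **CCS** otherwise. Its velocity is $v_l=2k_{lI}$. Multiplying $\alpha$ by a scalar changes only the position and phase of the soliton.

## 3. Soliton collisions in the $m$-CCNLS equations

### 3.1. Asymptotic analysis

Fix a velocity $v$ that occurs in the solution. Let $C$, $F$ and $S$ be the sets of solitons with $v_l=v$, $v_l>v$ and $v_l<v$. Let $G_F(k)$ and $G_S(k)$ be the dressing products in $\mathbb C^m$ of the pairs $(k_l,\alpha_l)$ belonging to the ICSs in $F$ and in $S$. Write $b_l=b_{k_l}$. For $j\in C$ define the following vectors.

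**Before collision** ($z\to-\infty$):

$$
\alpha_j^-=\frac{G_F(k_j)\alpha_j}{d_-(k_j)},\qquad d_-=\prod_{l\in S}b_l\prod_{l\in F,\ \mathrm{CCS}}b_l^{-1}.
$$

**After collision** ($z\to+\infty$):

$$
\alpha_j^+=\frac{G_S(k_j)\alpha_j}{d_+(k_j)},\qquad d_+=\prod_{l\in F}b_l\prod_{l\in S,\ \mathrm{CCS}}b_l^{-1}.
$$

Let $q_v^\pm$ be the solution (5) built from the pairs $(k_j,\alpha_j^\pm)$, $j\in C$, alone.

**Theorem 1.** *For some $c>0$, $\sup_t|q-\sum_vq_v^\pm|=O(e^{-c|z|})$ as $z\to\pm\infty$. Moreover*

$$
\alpha_j^+=\sigma_j\,T_v(k_j)\,\alpha_j^-,\qquad T_v=G_SG_F^{-1},\qquad 
\sigma_j=\prod_{l\in S}b_l(k_j)^{\nu_l}\prod_{l\in F}b_l(k_j)^{-\nu_l}, \tag{6}
$$

*where $\nu_l=1$ for an ICS and $\nu_l=2$ for a CCS.*

*Proof.* By (3) and (5), $q$ is a smooth function of the null lines $[w_l]$. These range over a compact manifold, so the function is Lipschitz.

Divide the $(t,z)$ plane into sectors by lines whose velocities lie midway between consecutive soliton velocities. In the sector containing $t=vz$, each line $[w_l]$ with $l\notin C$ tends exponentially to a limit. The limits and their elementary factors are:

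| Case | Limit of $[w_l]$ | Factor |
|---|---|---|
| $\operatorname{Re}\eta_l\to-\infty$ | $(1,0,0)$ | $\operatorname{diag}(b_l,I,b_l^{-1})$ |
| $\operatorname{Re}\eta_l\to+\infty$, CCS | $(0,0,1)$ | $\operatorname{diag}(b_l^{-1},I,b_l)$ |
| $\operatorname{Re}\eta_l\to+\infty$, ICS | $(0,\alpha_l,0)$ | $\operatorname{diag}(1,g_{k_l,\alpha_l},1)$ |

We have $\operatorname{Re}\eta_l\to+\infty$ for $l\in F$ when $z\to-\infty$, and for $l\in S$ when $z\to+\infty$.

Replace these lines by their limits and, using lemma 1, dress with them first. Their product is $\operatorname{diag}(d_-,G_F,d_-^{-1})$ or $\operatorname{diag}(d_+,G_S,d_+^{-1})$, respectively. It contributes nothing to (5). It maps each $w_j$, $j\in C$, to a multiple of the vector (4) with $\alpha_j^\mp$ in place of $\alpha_j$. Hence $q-q_v^\pm$ is exponentially small in the sector.

The same argument shows that $q_{v'}^\pm$ is exponentially small there for $v'\ne v$. Eliminating $\alpha_j$ gives (6). ∎

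The scalar $\sigma_j$ depends only on the wave numbers and types of the solitons. All energy switching is contained in the *transfer matrix* $T_v$, which involves only the ICSs and does not depend on their positions or phases. For a CCS we call $T_v(k_j)\in SO(m,\mathbb C)$ its **gate**. The gate is independent of the polarization on which it acts, and the CCS does not alter the polarization line of any soliton it meets.

### 3.2. Collision of a CCS with an ICS

If CCS 1 overtakes ICS 2, its gate is $g_{k_2,\alpha_2}(k_1)$. The ratios $|(g\alpha_1)^{(j)}/\alpha_1^{(j)}|$ are the moduli of the transition amplitudes in [7].

The eigenvalues $b_2(k_1)$, $1$ and $b_2(k_1)^{-1}$ are distinct, and the first and last have null eigenvectors. Hence the polarization line of the CCS is preserved exactly when $\alpha_1\cdot\alpha_2=\alpha_1\cdot\alpha_2^*=0$.

This can happen for every $m\ge3$. An example is $\alpha_1=(1,1,1)$, $\alpha_2=(1,e^{2\pi i/3},e^{4\pi i/3})$. These collisions are exceptions to the statement in [7] that a CCS–ICS collision is never elastic.

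### 3.3. The set of transfer matrices

Let $\mathcal G$ be the group of rational $m\times m$ matrices satisfying

$$
G^TG=I,\qquad G(-k^*)=G(k)^*,\qquad G(\infty)=I .
$$

Let $\mathcal O$ be the space of germs of holomorphic $\mathbb C^m$-valued functions at $\kappa$. The multiplicity of a pole of $G$ at $\kappa$ is $\dim G\mathcal O/(G\mathcal O\cap\mathcal O)$, and it is subadditive under products. The sum of all multiplicities is the McMillan degree $\deg G$. An elementary factor has degree $2$.

Donaldson, Fox and Goertsches [14] showed that simple factors of this kind generate the rational orthogonal loop group. We need to count the factors.

**Lemma 2.** *Every $G\in\mathcal G$ is a product of $\frac12\deg G$ elementary factors. Their parameters are the poles of $G$ in the right half-plane, repeated according to multiplicity, in any prescribed order.*

*Proof.* On the imaginary axis $G$ is real orthogonal, hence bounded. Its poles therefore occur in pairs $\kappa,-\kappa^*$ with equal multiplicities.

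Let $\kappa$ be a pole of order $p$ in the right half-plane. Put $\zeta=k-\kappa$ and $\mathcal L=G\mathcal O$. The dot product of any two elements of $\mathcal L$ is holomorphic. For a suitable constant vector $e$,

$$
y=\zeta^{p-1}Ge=a/\zeta+y_0+\dots\in\mathcal L,\qquad a\neq0 .
$$

Since $y\cdot y$ is holomorphic, $a\cdot a=a\cdot y_0=0$. Thus $gy$ is holomorphic for $g=g_{\kappa,a}$.

If $f\in\mathcal L\cap\mathcal O$, then $f\cdot y$ is holomorphic. So $a\cdot f(\kappa)=0$, and $gf$ is holomorphic as well. Hence $\mathcal L\cap g^{-1}\mathcal O$ strictly contains $\mathcal L\cap\mathcal O$.

The multiplicity of $gG$ at $\kappa$ is therefore smaller than that of $G$, and by subadditivity it is smaller by exactly one. The other multiplicities in the right half-plane are unchanged. Repeating this step removes all the poles and leaves $I$. ∎

Call parameters $\kappa_1,\dots,\kappa_n$ *admissible* if they are distinct and $2\operatorname{Im}\kappa_l\ne v$ for all $l$.

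**Proposition 1.** *The transfer matrices $T_v$ produced by $n$ ICSs of velocities different from $v$ are exactly the products of $n$ elementary factors with admissible parameters.*

*Proof.* One inclusion follows from (6). For the other, use lemma 2 to write the given product as $G_1G_2$. Here $G_1$ contains the factors with $2\operatorname{Im}\kappa_l<v$ and $G_2$ contains the rest.

Any product of elementary factors with distinct parameters is a dressing product, since (3) can be solved successively for the $w_l$. We may therefore choose slower ICSs with $G_S=G_1$ and faster ICSs with $G_F=G_2^{-1}$. ∎

## 4. Energy switching gates

We say that a collision *implements* $R_1,\dots,R_M\in SO(m,\mathbb C)$ if these are the gates of CCSs with given distinct wave numbers $k_1,\dots,k_M$. Other CCSs may be present, but by (6) they have no effect on the gates.

### 4.1. A single CCS

We state the simplest case first. It is derived from the general case in section 4.2.

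**Theorem 2.** *Let $R\in SO(m,\mathbb C)$, and let $d$ be the codimension in $\mathbb R^m$ of the space of real vectors fixed by $R$. The least number of ICSs needed to implement $R$, in the precise sense of theorem 3(a) and (b), is*

$$
n_*=d-\tfrac12\min\{\operatorname{rank}(R-I),\ \operatorname{rank}(\operatorname{Im}R)\}. \tag{7}
$$

A generic gate thus costs $\lceil m/2\rceil$ ICSs. A real rotation, which mixes the components without changing the total intensity profile, costs two ICSs for each rotated plane.

For example, take a CCS with $k_1=1$. Take two ICSs with wave numbers $1\pm2i$, both polarized along $(1,-i,0,\dots,0)$. The values of $b_l(1)$ are $(1\mp i)/2$, and (6) gives

$$
\alpha^+=i\,(-\alpha^{(2)},\alpha^{(1)},\alpha^{(3)},\dots,\alpha^{(m)})^- .
$$

This collision exchanges the intensities in the first two components for every incoming polarization, with no shift in position. By (7), one ICS cannot implement this gate.

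### 4.2. Co-moving CCSs

Now let $M$ CCSs share the velocity $v$. Introduce the variable $x=i/k$, the $2M+1$ distinct nodes

$$
x_0=0,\qquad x_j=i/k_j,\qquad x_{M+j}=x_j^*\qquad(j=1,\dots,M),
$$

and the matrices $R_0=I$ and $R_{M+j}=R_j^*$.

Let $V_s$ be the space of pairs $(u,y)$ of $\mathbb C^m$-valued polynomials in $x$, of degree at most $s$, that satisfy the linear equations

$$
y(x_\nu)=R_\nu\,u(x_\nu),\qquad \nu=0,\dots,2M. \tag{8}
$$

Define

$$
r_s(\nu)=\dim\{u(x_\nu):(u,y)\in V_s\},\qquad \rho_s=\min_\nu r_s(\nu),\qquad 
n_*=\frac12\sum_{s=0}^{2M-1}(m-\rho_s). \tag{9}
$$

**Theorem 3.** *Let $R_1,\dots,R_M\in SO(m,\mathbb C)$ be arbitrary.*

*(a) Every collision that implements these gates contains at least $n_*$ ICSs. The same bound holds for approximation to arbitrary accuracy, provided the wave numbers of the ICSs stay in a compact subset of $\{\operatorname{Re}\kappa>0\}\setminus\{k_1,\dots,k_M\}$.*

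*(b) There is a product of $n_*$ elementary factors, with parameters different from the $k_j$, whose value at each $k_j$ is $R_j$. If its parameters are admissible, a collision with $n_*$ ICSs implements the gates exactly. Otherwise, arbitrarily small changes of the parameters give collisions with $n_*$ ICSs whose gates tend to the $R_j$.*

*(c) For almost all gates, $n_*=\lceil Mm/2\rceil$, and a collision with $n_*$ ICSs implements them exactly.*

*(d) Always $n_*\le Mm$. Equality holds if $m$ is even and every $R_j=-I$.*

The main step is the following result, proved in appendix A.

**Proposition 2.** *The least McMillan degree of a matrix $G\in\mathcal G$ with $G(k_j)=R_j$ for all $j$ is $2n_*$.*

*Proof of theorem 3.* (a) A product of $n$ elementary factors has degree at most $2n$, so proposition 2 gives $n\ge n_*$. For the second statement, pass to a subsequence along which the parameters and null lines of the factors converge. The limit is a product of $n$ factors with the exact values $R_j$.

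(b) Factorize a matrix of least degree by lemma 2 and apply proposition 1. Admissible parameters are dense, and the values at the $k_j$ depend continuously on the parameters.

(c) Appendix B shows that $n_*=n:=\lceil Mm/2\rceil$ for almost all gates. Let $X$ be the manifold of pairs $(\kappa,[a])$, where $\operatorname{Re}\kappa>0$, $\kappa\ne k_j$ and $[a]$ is a null line. Let

$$
\Phi:X^n\to SO(m,\mathbb C)^M
$$

evaluate the product of the $n$ factors at $k_1,\dots,k_M$. The inadmissible points lie on finitely many submanifolds of positive codimension.

By Sard's theorem, almost every target is a regular value of $\Phi$ and of its restrictions to these submanifolds. Its fibre is nonempty by (b), and meets each submanifold in a set of lower dimension. The fibre therefore contains an admissible point.

(d) The inequality is immediate from (9). If all $R_j=-I$ and $s<2M$, then $u+y$ has $2M$ zeros and vanishes identically. The condition at $x_0$ then gives $u(x_0)=0$, so $\rho_s=0$. ∎

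*Proof of theorem 2.* Let $M=1$, and let $\Lambda_\nu\subset\mathbb C^{2m}$ be the graph of $R_\nu$. Each graph is its own orthogonal complement for the form $u\cdot u'-y\cdot y'$. We have

$$
\rho_0=\dim(\Lambda_0\cap\Lambda_1\cap\Lambda_2)=m-d .
$$

The value of a linear polynomial at one node is a combination, with nonzero coefficients, of its values at the other two. Therefore

$$
r_1(0)=\dim\big(\Lambda_0\cap(\Lambda_1+\Lambda_2)\big)
=2m-\dim\big(\Lambda_0+(\Lambda_1\cap\Lambda_2)\big)
=m-d+\operatorname{rank}(R-R^*).
$$

In the same way, $r_1(1)=r_1(2)=m-d+\operatorname{rank}(R-I)$. Substitution in (9) gives (7). ∎

The limiting alternative in theorem 3(b) cannot be omitted. Suppose $R=g_{\kappa,a}(k_1)$ with $b_\kappa(k_1)$ real. Then $n_*=1$, but the only ICS that could produce $R$ has the same velocity as the CCS.

### 4.3. CCSs with arbitrary velocities

At the cost of a constant factor, both the exceptional gates and the restriction on velocities can be removed.

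**Theorem 4.** *For any distinct $k_1,\dots,k_M$ in the right half-plane, any gates $R_1,\dots,R_M\in SO(m,\mathbb C)$ are implemented exactly by a collision with at most $4M\lceil m/2\rceil$ ICSs. Almost all gates require at least $\lceil Mm/2\rceil$ ICSs.*

*Proof.* The gates depend smoothly on $2(m-1)$ real parameters per ICS, while $SO(m,\mathbb C)^M$ has real dimension $Mm(m-1)$. This gives the lower bound.

For the upper bound, apply the proof of theorem 3(c) with $M=1$ at $k_j$. Almost every matrix is a value of $\Phi$ at an admissible regular point, so $R_j$ is a product of two such matrices. Consequently every $R_j'$ near $R_j$ is a product of $2\lceil m/2\rceil$ matrices

$$
I+(\tau-1)P_a+(\tau^{-1}-1)P_{a^*},\qquad \tau\notin\mathbb R,
$$

with $\tau$ and $[a]$ depending continuously on $R_j'$.

Replace each of these matrices by the rational matrix $g_{\kappa,a}\,g_{\kappa',a}^{-1}$, where

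$$
\kappa=k_j-i\varepsilon c\sqrt\tau,\qquad \kappa'=k_j-i\varepsilon c/\sqrt\tau .
$$

We use the principal square root, and choose a constant $c>0$ for each pair so that all the parameters are distinct.

The resulting product $D_j$ is the dressing product of a group of $4\lceil m/2\rceil$ ICSs, all slightly slower than CCS $j$. It satisfies $D_j(k_j)=R_j'+O(\varepsilon)$. It also satisfies $D_j=I+O(\varepsilon)$ on small fixed circles around $k_j$ and $-k_j^*$.

Let $G$ be the dressing product of any union of these groups. Let $\Gamma$ be the union of their circles, and put $D=D_j$ on the circles of group $j$. Then $G$ is holomorphic outside $\Gamma$ and, by lemma 1, $GD^{-1}$ is holomorphic inside. Thus

$$
G-I=\Pi\big(G(I-D^{-1})\big)\quad\text{on }\Gamma,
$$

where $\Pi$ is the bounded Cauchy projection in $L^2(\Gamma)$ onto functions holomorphic outside and vanishing at infinity. Hence $\|G-I\|_{L^2(\Gamma)}=O(\varepsilon)$.

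By Cauchy's formula, $G(k_j)=R_j'+O(\varepsilon)$ if group $j$ belongs to the union, and $G(k_j)=I+O(\varepsilon)$ otherwise. For small $\varepsilon$, the ICSs in each of the sets $S$ and $F$ of CCS $j$ form a union of whole groups, and group $j$ lies in $S$. So the gate of CCS $j$ is $R_j'+O(\varepsilon)$.

The map from $(R_1',\dots,R_M')$ to the actual gates is therefore continuous and tends uniformly to the identity on a small closed ball around $(R_1,\dots,R_M)$. By Brouwer's theorem it takes the value $(R_1,\dots,R_M)$ for small $\varepsilon$. ∎

## 5. Conclusion

The energy switching found in [7] generates the whole group $SO(m,\mathbb C)$, and it does so independently on any finite set of CCSs with distinct wave numbers. For one CCS the least number of ICSs is given by (7), and for co-moving CCSs by (9). The ICSs themselves are obtained by solving the linear equations (8), forming the interpolant of appendix A, and factorizing it by lemma 2.

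Two cases are not settled exactly. One concerns exceptional gates for which every minimal factorization is inadmissible, so that $n_*$ is reached only as a limit. The other concerns several CCSs with different velocities. In both cases theorem 4 gives an exact implementation, but we have not determined the least number of ICSs for it. Our gates are linear in the polarization, and nonlinear logic is not addressed here.

## Appendix A. Proof of proposition 2

In the variable $x$, the elements of $\mathcal G$ are the orthogonal rational matrices with real coefficients and $G(0)=I$. The McMillan degree is unchanged by this substitution. We use two groups of standard facts.

*Polynomial matrices* [18, 19]. A module of polynomial vectors of full rank has a *reduced* basis $\theta_i$, meaning that the leading coefficient vectors are independent. The degrees of such a basis are invariants of the module, and

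$$
\deg\sum_i p_i\theta_i=\max_i(\deg p_i+\deg\theta_i).
$$

Suppose that $G$ is finite at infinity and $G=YU^{-1}$ with polynomial matrices $U$ and $Y$. Then $\deg G$ is at most the sum of the column degrees of $\binom UY$. Equality holds for a suitable $\binom UY$ that has full column rank at every $x$.

*Lagrangian subspaces* [20]. We call a maximal isotropic subspace of a nondegenerate symmetric form on $\mathbb C^{2r}$ Lagrangian. These subspaces form two connected, irreducible families. The parity of the dimension of the intersection of two of them depends only on their families. A generic member of either family meets a fixed Lagrangian in dimension $0$ or $1$.

**Lower bound.** Let $G$ be an interpolant, and write $G=YU^{-1}$ with full column rank everywhere and column degrees $d_i$ summing to $\deg G$. Since $Y=GU$, each $U(x_\nu)$ is invertible.

The columns with $d_i\le s$ belong to $V_s$, so $\rho_s\ge\#\{i:d_i\le s\}$. Summing over $s$ gives $2n_*\le\sum_i d_i=\deg G$. This argument uses neither orthogonality nor reality.

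**Upper bound.** Put $L=2M+1$ and $\omega=\prod_\nu(x-x_\nu)$. Let $\mathcal M$ be the module of all polynomial solutions $f=(u,y)$ of (8). Write

$$
[f,f']=u\cdot u'-y\cdot y' .
$$

The graphs $\Lambda_\nu$ of the $R_\nu$ are Lagrangian for this form. They lie in one family because $SO(m,\mathbb C)$ is connected. For $f,f'\in\mathcal M$, the function $\langle f,f'\rangle=[f,f']/\omega$ is a polynomial, and

$$
\deg\langle f,f'\rangle\le\deg f+\deg f'-L. \tag{A1}
$$

*Step 1: degrees of a reduced basis.* This step is an elementary form of Grothendieck's splitting of orthogonal bundles [21].

The conditions (8) are invariant under conjugation, so $\mathcal M$ has a real reduced basis $\Theta=(\theta_1,\dots,\theta_{2m})$. Let its degrees be $e_1\le\dots\le e_{2m}$. Each node imposes $m$ conditions on the values of $f$, so $\det\Theta$ is a nonzero constant times $\omega^m$.

The Gram matrix $\langle\theta_i,\theta_j\rangle$ therefore has a nonzero constant determinant. Hence the dual vectors $\theta_i^\sharp$ form another basis of $\mathcal M$. They are the columns of

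$$
\omega\operatorname{diag}(I,-I)\,\Theta^{-T},
$$

so this basis is reduced, with degrees $L-e_i$.

The lists $(e_i)$ and $(L-e_i)$ must then agree up to order. Since $L$ is odd, exactly $m$ of the degrees are at most $M$. Write $h_i=\theta_i$ for $i\le m$. By (A1), $\langle h_i,h_j\rangle=0$.

*Step 2: choice of the $h_i$.* For $s\le M$ let $m_s=\#\{i\le m:e_i\le s\}$. Then $r_s(\nu)$ is the rank of the vectors $h_i(x_\nu)$ with $e_i\le s$. With $m_{-1}=\rho_{-1}=0$, it follows that

$$
0\le\rho_s-\rho_{s-1}\le m_s-m_{s-1}.
$$

We can thus choose a set $B\subset\{1,\dots,m\}$ that contains exactly $\rho_s$ indices with $e_i\le s$, for every $s\le M$. Let $A$ be its complement.

Replace each $h_i$ by a generic real element of $V_{e_i}$. The basis remains reduced, with the same degrees. In addition, the vectors $h_i(x_\nu)$, $i\in B$, are now independent at every node.

Indeed, at any one node independent values can be chosen successively, in order of degree, because $r_s(\nu)\ge\rho_s$. Independence is therefore a nonempty Zariski open condition, and generic real choices satisfy all these conditions together.

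*Step 3: a family of candidates.* Form the dual basis after this choice, and put

$$
h_i'=\theta_i^\sharp-\tfrac12\sum_{j\le m}\langle\theta_i^\sharp,\theta_j^\sharp\rangle\,h_j\qquad(i\le m).
$$

Then $\langle h_i,h_j'\rangle=\delta_{ij}$ and $\langle h_i',h_j'\rangle=0$. By (A1), $\deg h_i'\le L-e_i$. The $h_i$ and $h_i'$ together form a basis of $\mathcal M$, since their Gram matrix is constant and invertible.

For a constant skew-symmetric matrix $c=(c_{ij})_{i,j\in A}$, define

$$
f_i=h_i\quad(i\in B),\qquad f_i=h_i'+\sum_{j\in A}c_{ij}h_j\quad(i\in A).
$$

These $m$ vectors satisfy $\langle f_i,f_j\rangle=0$ and are part of a basis of $\mathcal M$. Their degrees are at most $d_i$, where $d_i=e_i$ for $i\in B$ and $d_i=L-e_i$ for $i\in A$.

*Step 4: the rank of $f_1(x_\nu),\dots,f_m(x_\nu)$ has the same parity at all nodes.* Away from the nodes the $f_i(x)$ span a Lagrangian $W(x)$. By continuity all the $W(x)$ lie in one family.

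Let $r$ be the rank at $x_\nu$. After a constant linear change, we may assume that $f_1(x_\nu),\dots,f_r(x_\nu)$ are independent and that $f_i=(x-x_\nu)\hat f_i$ for $i>r$.

No nontrivial combination of the $\hat f_i(x_\nu)$ lies in $\Lambda_\nu$. Otherwise the same combination of the $\hat f_i$ would belong to $\mathcal M$. A nontrivial constant combination of basis vectors would then be divisible by $x-x_\nu$ in $\mathcal M$, which is impossible.

As $x\to x_\nu$, the space $W(x)$ therefore tends to the span of $f_1,\dots,f_r,\hat f_{r+1},\dots,\hat f_m$ evaluated at $x_\nu$. This limit meets $\Lambda_\nu$ in dimension $r$. Since all the $\Lambda_\nu$ lie in one family, the parity of $r$ does not depend on $\nu$.

*Step 5: for generic real $c$ the rank is $m$ at every node.* The space $E_\nu=\mathcal M/(x-x_\nu)\mathcal M$ has dimension $2m$ and carries the nondegenerate form $\langle\ ,\ \rangle(x_\nu)$.

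Evaluation at $x_\nu$ maps $E_\nu$ onto $\Lambda_\nu$. Its kernel $K_\nu$ is Lagrangian, because $[f,f']$ has a double zero when $f$ and $f'$ both vanish at $x_\nu$. If $W_c\subset E_\nu$ is the span of the $f_i$, the rank in question is $m-\dim(W_c\cap K_\nu)$.

Let $\mathcal B\subset E_\nu$ be the span of the $h_i$ with $i\in B$. By step 2, $\mathcal B\cap K_\nu=0$. Hence $K_\nu\cap\mathcal B^\perp$ projects isomorphically onto a Lagrangian $K_\nu'$ of $\mathcal B^\perp/\mathcal B$, and

$$
W_c\cap K_\nu\cong(W_c/\mathcal B)\cap K_\nu' .
$$

Let $H'\subset\mathcal B^\perp/\mathcal B$ be the span of the $h_j$ with $j\in A$. As $c$ varies over complex skew-symmetric matrices, $W_c/\mathcal B$ runs through the Lagrangians transversal to $H'$. These form a Zariski open subset of one family.

Choose a node with $r_M(\nu)=\rho_M=|B|$. At this node $K_\nu$ meets the span of all the $h_i$ in dimension $|A|$, so $K_\nu'=H'$. The rank there is $m$ for every $c$.

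By step 4, $\dim(W_c\cap K_\nu)$ is consequently even at every node. For generic $c$ it is also at most $1$, and hence zero. Real matrices $c$ are Zariski dense, so we may take $c$ real.

*Step 6: the interpolant and its degree.* Let $\binom UY$ have the columns $f_i$, and put $G=YU^{-1}$. By step 5, $U(x_\nu)$ is invertible and $G(x_\nu)=R_\nu$. The relations $[f_i,f_j]=0$ give $U^TU=Y^TY$. Thus $G\in\mathcal G$ and

$$
\deg G\le\sum_i d_i=\sum_{s=0}^{2M}\#\{i:d_i>s\}.
$$

For $s\le M$ the summand equals $m-\rho_s$, by the choice of $B$. For $s>M$ it equals $m_{s'}-\rho_{s'}$, where $s'=2M-s$. This vanishes for $s=2M$, since independent constant vectors are independent at every node.

For $M<s<2M$, choose a node with $r_{s'}(\nu)=\rho_{s'}$. The span of the $h_i$ with $e_i\le s'$ meets $K_\nu$ in dimension $m_{s'}-\rho_{s'}$. By (A1), $V_s$ is orthogonal to this intersection. Since the form identifies $E_\nu/K_\nu$ with the dual of $K_\nu$,

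$$
\rho_s\le r_s(\nu)\le m-(m_{s'}-\rho_{s'}).
$$

Each summand with $s<2M$ is therefore at most $m-\rho_s$. Together with the lower bound, this gives

$$
\deg G=\sum_i d_i=2n_*. \tag{A2}
$$

In particular $n_*$ is an integer, by lemma 2. ∎

## Appendix B. The generic value of $n_*$

Consider conditions (8) at any $p$ distinct nodes, with independent generic matrices in $SO(m,\mathbb C)$ and no reality constraint. We prove by induction on $p$ that

- (i) $V_{s-1}=0$ when $p=2s+1$;
- (ii) $\dim V_{s-1}\le1$ when $p=2s$.

The case $p=1$ is trivial.

Suppose (i) holds for $p=2s+1$. Step 1 applies over $\mathbb C$ to any odd number of nodes. It shows that $V_s$ has dimension $m$ and that evaluation at a new node maps it isomorphically onto a Lagrangian. Graphs of matrices in $SO(m,\mathbb C)$ form a Zariski open subset of one family, so a generic graph meets this Lagrangian in dimension at most $1$. This proves (ii) for $p+1$.

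Suppose (ii) holds for $p=2s$ and that $f\ne0$ spans $V_{s-1}$. Then $f$ does not vanish at a new node, since otherwise division by the corresponding linear factor would give a second solution. A generic graph does not contain the value of $f$ there. This proves (i) for $p+1$.

Properties (i) and (ii) are Zariski open. They are unchanged when all the matrices are multiplied on the right by the same element of $SO(m,\mathbb C)$, so we may normalize $R_0=I$. The tuples $(R_j,R_j^*)$ form a real form of $SO(m,\mathbb C)^{2M}$. Hence the properties hold for almost all gates.

Applying (i) to all $2M+1$ nodes gives $V_{M-1}=0$, so $e_i=M$ for every $i\le m$. Applying (ii) to the $2M$ nodes other than $x_\nu$ shows that the elements of $V_M$ vanishing at $x_\nu$ form a space of dimension at most $1$.

Thus $\rho_M\ge m-1$ and $|A|\le1$. By (A2), $2n_*=Mm+|A|$, and therefore $n_*=\lceil Mm/2\rceil$. ∎
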